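\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zl}{\mathbb{Z}_{(p)}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\UU}{\mathrm{U}(1)}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}

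\title{Moduli spaces not motivated by Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In his work on maximal real varieties, Fu conjectured that the integral Chow motive of a moduli space of stable sheaves on a Poisson surface lies in the tensor category generated by the Hilbert schemes of points of the surface. We disprove this conjecture. For a very general polarized K3 surface $S$ of any degree, we show the following.
\begin{itemize}
\item The conjecture fails for every non-fine moduli space. For Hodge structures, it fails exactly at the primes dividing the order of the obstruction to a universal sheaf.
\item More generally, each moduli space defines an element of the discriminant group of $S$. One moduli space can be motivated by others only if its element lies in the subgroup generated by theirs.
\item A K3 surface is motivated by the fine moduli spaces on $S$ if and only if it is derived equivalent to $S$.
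\end{itemize}
We also prove that for any surface with $b_1=0$ and $p_g>0$, and modulo any prime, no finite set of its Hilbert schemes motivates all the others.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A real variety is \emph{maximal} if its real and complex loci have the same total $\mathbb{F}_2$-Betti number. Fu \cite{Fu} constructed many maximal varieties as moduli spaces, and explained his constructions through motives. A variety $X$ is \emph{motivated} by varieties $X_i$ if its motive can be obtained from theirs by direct sums, direct summands, tensor products and Tate twists. If this holds with $\mathbb{F}_2$-coefficients and the $X_i$ are maximal, then so is $X$. One therefore wants to know which of the known relations between rational motives of moduli spaces survive with integral or finite coefficients.

Let $S$ be a smooth projective surface. With rational coefficients, the Hilbert schemes $S^{[n]}$ are motivated by $S$, by de Cataldo--Migliorini \cite{dCM}. If $S$ is a K3 or abelian surface, B\"ulles \cite{Bulles} proved the same for all smooth projective moduli spaces of stable sheaves. With integral coefficients, Totaro \cite{Totaro} treated the Hilbert schemes of surfaces with Tate motives, and Markman \cite{Mar07} found integral generators for the cohomology of moduli spaces on Poisson surfaces, whether or not a universal sheaf exists. On the strength of Markman's theorem, Fu proposed the following.

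\begin{conj}[{\cite[\S 11.4]{Fu}}]\label{conj:Fu}
Let $S$ be a Poisson surface, $v$ a primitive Mukai vector and $H$ a $v$-generic polarization. Then the integral Chow motive of $M_H(S,v)$ belongs to the tensor category generated by the motives of the $S^{[n]}$.
\end{conj}

In the same place he raised the problem of describing the integral motive of $S^{[n]}$ in terms of that of $S$.

\subsection{Results}
Let $S$ be a complex projective K3 surface, with transcendental lattice $T$ and algebraic Mukai lattice $N$. We call $S$ \emph{Hodge general} if its Picard number is at most $8$ and the only Hodge endomorphisms of $T_\Q$ are the scalars. A very general polarized K3 surface of any degree is Hodge general. For a primitive $v\in N$, define the positive integer $\dv(v)$ by $(v,N)=\dv(v)\Z$, and put
\[\delta(v):=\bigl[v/\dv(v)\bigr]\in N^\vee/N.\]
This element has order $\dv(v)$. That is also the order of the Brauer class obstructing a universal sheaf on the moduli space $M(v)$; see \cite{Cal,MM}. We say that $M(v)$ is \emph{fine} if $\dv(v)=1$.

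\begin{thm}\label{thm:Main}
Let $S$ be a Hodge general K3 surface, $M(v)$ a moduli space of sheaves on $S$ as in \S\ref{subsec:Moduli}, and $p$ a prime. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The Hodge structure $H^*(M(v),\Zl)$ is a direct summand of a finite sum of Tate twists of the cohomology of products of Hilbert schemes of $S$.
\item[(b)] The prime $p$ does not divide $\dv(v)$.
\end{enumerate}
In particular, Conjecture \ref{conj:Fu} is false for every non-fine moduli space on $S$. It fails already for homological motives with $\Fp$-coefficients, for each $p$ dividing $\dv(v)$.
\end{thm}

Counterexamples exist in every degree, at every prime, and over $\R$ (Remark \ref{rmk:Examples}). We also prove the following results, the first three for a Hodge general K3 surface $S$.
\begin{enumerate}
\item[(i)] If $M(v)$ is integrally motivated by moduli spaces $M(w_i)$, then $\delta(v)$ lies in the subgroup generated by the $\delta(w_i)$ (Theorem \ref{thm:Subgroup}). So the conjecture cannot be repaired by adding all fine moduli spaces to the generators.
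\item[(ii)] The K3 surfaces integrally motivated by fine moduli spaces on $S$ are exactly the Fourier--Mukai partners of $S$ (Theorem \ref{thm:Torelli}). In contrast, all isogenous K3 surfaces have the same rational motive, by Huybrechts \cite{Huy}.
\item[(iii)] In the Grothendieck ring of varieties, the class of a non-fine moduli space is not a polynomial in the Lefschetz class and the symmetric powers of $S$ (Corollary \ref{cor:K0}).
\item[(iv)] Let $S$ be any surface with $b_1=0$ and $p_g>0$, and let $q\geq 3$ be a power of a prime $p$. Then $S^{[q]}$ is not motivated modulo $p$ by the Hilbert schemes of fewer points (Theorem \ref{thm:Level}). Thus the theorem of de Cataldo--Migliorini fails modulo every prime.
\end{enumerate}
The positive half of Theorem \ref{thm:Main} concerns Hodge structures only; we make no claim about the Chow motives of fine moduli spaces. Nor do we settle the question from \cite{Fu} on maximal real structures on compact hyper-K\"ahler manifolds.

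\subsection{Method}
We must exclude one lattice from the direct summands of infinitely many tensor products, and by (iv) there is no reduction to the powers of $S$. Morphisms of Hodge structures commute with $\SO(T_\Q)$. By Markman's monodromy theorem, the integral cohomology of a moduli space is also preserved by certain unipotent operators which mix transcendental and algebraic classes. These operators need not preserve a given summand. We compose them with the projection onto the summand, and a weight argument determines the result modulo a line. The integrality of this composition bounds the transcendental quotient of the summand from below.

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{sec:Prelim} fixes notation and states the known results that we use.
\item Section \ref{sec:Summands} contains the main argument, on summands of K3 type.
\item Section \ref{sec:Nonfine} gives the counterexamples and proves (i)--(iii).
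\item Section \ref{sec:Good} completes the proof of Theorem \ref{thm:Main}.
\item Section \ref{sec:Hilb} proves (iv).
\end{itemize}

\section{Preliminaries}\label{sec:Prelim}
Varieties are smooth and projective over $\C$ unless stated otherwise, and $p$ is a prime.

\subsection{Motivation and Hodge lattices}
We say that $X$ is \emph{motivated modulo $p$} by a family $\{X_i\}$ if its homological motive with $\Fp$-coefficients lies in the category generated by those of the $X_i$ and of a point, under the operations listed in the introduction. This is implied by the corresponding statement for Chow motives with coefficients in $\Z$, $\Zl$ or $\Fp$, over $\C$ or over $\R$. We say \emph{integrally motivated} for the statement about Chow motives with $\Z$-coefficients.

It is convenient to forget Tate twists. A \emph{Hodge lattice} is a free $\Zl$-module $V$ of finite rank with a representation of the circle group $\UU$ on $V_\R$. Morphisms are $\Zl$-linear maps commuting with $\UU$. For a variety $X$ we put
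\[\HH(X):=H^{\mathrm{even}}(X,\Zl)/\text{torsion},\]
where $z\in\UU$ acts on $H^{a,b}$ by $z^{(a-b)/2}$. We denote by $\langle X_i\rangle_p$ the class of direct summands of finite sums of tensor products of the $\HH(X_i)$, the empty product included. Condition (a) of Theorem \ref{thm:Main} reads $\HH(M(v))\in\langle S^{[n]};\,n\geq1\rangle_p$.

\begin{lemma}\label{lemma:Realization}
Suppose that the odd Betti numbers of the $X_i$ vanish. If $X$ is motivated modulo $p$ by the $X_i$, then $\HH(X)\in\langle X_i\rangle_p$.
\end{lemma}
\begin{proof}
Lift the relevant cycles to cycles with integer coefficients. We get a finite disjoint union $Y$ of products of the $X_i$, and correspondences $a$ from $X$ to $Y$ and $b$ from $Y$ to $X$, such that $b_*a_*$ is the identity of $H^*(X,\Fp)$. Then $b_*a_*$ is the identity on the subquotient $\HH(X)/p$, so it is an automorphism of $\HH(X)$. Hence $\HH(X)$ is a summand of $\HH(Y)$. The K\"unneth formula finishes the proof.
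\end{proof}

The \emph{Hodge group} $G$ of a Hodge lattice $V$ is the smallest algebraic $\Q$-subgroup of $\GL(V_\Q)$ through which $\UU$ acts. Every algebraic representation of $G$ inherits an action of $\UU$. By minimality, a rational subspace of such a representation is $G$-stable as soon as it is $\UU$-stable. Likewise, a rational linear map between two of them commutes with $G$ as soon as it commutes with $\UU$.

\subsection{Lattices of a K3 surface}
Let $S$ be a projective K3 surface. The Mukai lattice $\Lambda=H^*(S,\Z)$ is even and unimodular. It contains $N=H^0\oplus\NS(S)\oplus H^4$ and $T=N^\perp$. We write $x_T\in T^\vee$ for the orthogonal projection of $x\in\Lambda$. We let $\SO(T_\Q)$ act on $\Lambda_\Q$, trivially on $N$.

If $S$ is Hodge general, then:
\begin{itemize}
\item the Hodge group of $T$ is $\SO(T_\Q)$, by Zarhin \cite{Zar};
\item $T$ contains two orthogonal hyperbolic planes.
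\end{itemize}
For the second point, an indefinite even lattice splits off a hyperbolic plane if its rank exceeds the number of generators of its discriminant group by at least $3$ \cite[Corollary 1.13.5]{Nik}. This applies twice, because $T$ has rank at least $14$ and $T^\vee/T$ has at most $8$ generators.

Since $\Lambda$ is unimodular, $x\mapsto x_T$ identifies $\Lambda/N$ with $T^\vee$, and
\[T^\vee/T\times N^\vee/N\to\Q/\Z,\qquad (x_T,a)\mapsto (x,a)\]
is a perfect pairing. For a subgroup $A\subset N^\vee/N$, let $P_A\subset T^\vee$ be its annihilator. Then $T\subset P_A$ and $P_0=T^\vee$. For a primitive $v\in N$ we have
\begin{equation}\label{eq:Projection}
\{x_T\mid x\in v^\perp\}=P_{\langle\delta(v)\rangle}.
\end{equation}
Indeed, $x\in\Lambda$ can be made orthogonal to $v$ by adding an element of $N$ if and only if $\dv(v)$ divides $(x,v)$.

Let $y,f\in\Lambda_\Q$ satisfy $(y,y)=(y,f)=0$. Write $y\wedge f$ for the nilpotent operator $x\mapsto (x,y)f-(x,f)y$. Its exponential is the \emph{Eichler transvection}
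\begin{equation}\label{eq:Eichler}
E(y,f)\colon x\mapsto x+(x,y)f-(x,f)y-\tfrac12(f,f)(x,y)y.
\end{equation}
It is an isometry, it preserves $\Lambda$ if $y,f\in\Lambda$, and $E(y,f+f')=E(y,f)E(y,f')$.

\subsection{Moduli spaces of sheaves}\label{subsec:Moduli}
A \emph{Mukai vector} will mean a primitive $v\in N$ of positive rank with $(v,v)\geq0$. We write $M(v)$ for the moduli space of stable sheaves with Mukai vector $v$, for some $v$-generic polarization. It is smooth and projective of dimension $(v,v)+2$. The Hilbert scheme $S^{[n]}=M(1,0,1-n)$ is fine. By \cite{Muk87,OG,Yos}, there are isomorphisms of Hodge structures
\begin{equation}\label{eq:H2}
H^2(M(v),\Z)\cong
\begin{cases}v^\perp&\text{if }(v,v)>0,\\ v^\perp/\Z v&\text{if }(v,v)=0,\end{cases}
\end{equation}
and in the second case $M(v)$ is a K3 surface.

Assume $(v,v)>0$, and put $M=M(v)$ and $m=\dim M$. Markman \cite[\S3]{Mar07} constructs a universal class $e$ in the topological K-theory of $M\times S$, even when $M$ is not fine. Identify $\Lambda$ with $K_{\mathrm{top}}(S)$ by the Mukai vector. For $x\in\Lambda$, let $e_x\in K_{\mathrm{top}}(M)$ be the push-forward of $e\otimes x^\vee$. It has rank $-(x,v)$. Put
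\[u(x):=\ch(e_x)\exp(\eta),\qquad \eta:=c_1(e_v)/(v,v),\]
and let $u_i(x)$ be the component of $u(x)$ in $H^{2i}(M,\Q)$. If $\{x_a\}$ and $\{x^a\}$ are dual bases of $\Lambda$, the negative of the relative Ext class on $M\times M$ is
\begin{equation}\label{eq:Ext}
\xi=\sum_{a,b}(x^a,x^b)\,e_{x_a}^\vee\boxtimes e_{x_b}.
\end{equation}
It has rank $m-2$.

\begin{thm}[Markman]\label{thm:Markman}
The ring $H^*(M,\Z)$ is torsion-free and vanishes in odd degrees. Moreover:
\begin{enumerate}
\item[(i)] The map $u$ commutes with $\UU$, and the classes $u_i(x)$ generate the algebra $H^*(M,\Q)$.
\item[(ii)] The class $c_{m-1}(\xi)$ vanishes, and $c_m(\xi)$ is the class of the diagonal.
\item[(iii)] For every isometry $g$ of $\Lambda$ fixing $v$, there is a graded ring automorphism $\gamma_g$ of $H^*(M,\Z)$ such that $\gamma_g(u(x))=u(gx)$ for all $x$.
\end{enumerate}
\end{thm}

For (iii), see \cite[Theorems 1.6 and 3.10]{Mar08}, where $u$ is the normalized Chern character of the universal class. For the other statements, see \cite[Theorem 1 and \S3]{Mar02} and \cite[Theorem 1 and \S3]{Mar07}. The next statement is also essentially in \cite{Mar08}; we include the short deduction.

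\begin{cor}\label{cor:Action}
Let $w$ be a Mukai vector and $G_w$ its stabilizer in $\SO(\Lambda_\Q)$. There is an algebraic representation $\rho_w$ of $G_w$ on $H^*(M(w),\Q)$ with the following properties.
\begin{enumerate}
\item[(i)] The action of $\UU$ is the restriction of $\rho_w$ along $\UU\to\SO(T_\R)\subset G_w(\R)$.
\item[(ii)] The group $\Gamma_w:=G_w(\Q)\cap\SO(\Lambda)$ preserves $H^*(M(w),\Z)$.
\end{enumerate}
\end{cor}
\begin{proof}
If $(w,w)=0$, let $G_w$ act on $H^2$ through \eqref{eq:H2}, and trivially on $H^0$ and $H^4$. If $(w,w)>0$, the maps $u_i$ define a $\UU$-equivariant graded surjection
\[\Sym\Bigl(\bigoplus_{i\geq1}\Lambda_\Q\Bigr)\to H^*(M(w),\Q).\]
Its kernel is stable under $\Gamma_w$ by Theorem \ref{thm:Markman}(iii). By Borel's density theorem, $\Gamma_w$ is Zariski dense in $G_w=\SO(w^\perp_\Q)$. Hence the action of $G_w$ descends to the quotient, where $g\in\Gamma_w$ acts by $\gamma_g$.
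\end{proof}

\subsection{Hilbert schemes}\label{subsec:Fock}
Let $L$ be a free abelian group of finite rank. Consider the polynomial $\Q$-algebra on symbols $\mathfrak p_i(\alpha)$ of degree $i\geq1$, linear in $\alpha\in L$. Define elements $c_j(\alpha)$ by
\[c(\alpha)=\sum_{j\geq0}c_j(\alpha)s^j:=\exp\Bigl(\sum_{i\geq1}\frac{(-1)^{i-1}}{i}\mathfrak p_i(\alpha)s^i\Bigr).\]
Let $\FF(L)=\bigoplus_j\FF_j(L)$ be the graded subring generated by all the $c_j(\alpha)$. Since $c(\alpha+\beta)=c(\alpha)c(\beta)$, it is the polynomial ring over $\Z$ on the $c_j(\alpha)$ with $j\geq1$ and $\alpha$ in a basis of $L$. In other words, it is a tensor product of copies of the ring of symmetric functions.

Now let $S$ be a surface with $b_1(S)=0$, and put $L=H^2(S,\Z)/\text{torsion}$. Nakajima's creation operators $\mathfrak p_i(\gamma)$, for $\gamma\in H^*(S,\Q)$, identify $\bigoplus_nH^*(S^{[n]},\Q)$ with a polynomial algebra \cite{Nak}. They are given by algebraic correspondences, so $\UU$ acts on this algebra through its action on $\gamma$. The integral basis of \cite[Theorem 1.1]{LQ} and \cite{QW} can be written as follows.

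\begin{thm}[Li--Qin--Wang]\label{thm:LQW}
Under this identification,
\[H^*(S^{[n]},\Z)/\mathrm{torsion}=\bigoplus_{j=0}^nR_{n-j}\otimes\FF_j(L).\]
Here $R_k$ is a lattice in the space of polynomials of degree $k$ in the $\mathfrak p_i(1)$ and $\mathfrak p_i(\mathrm{pt})$. In particular $R_k\neq0$, and $\UU$ acts trivially on it.
\end{thm}

\section{Summands of K3 type}\label{sec:Summands}
In this section $S$ is a Hodge general K3 surface and $G=\SO(T_\Q)$. We fix Mukai vectors $w_i$, and let $A\subset N^\vee/N$ be the subgroup generated by the $\delta(w_i)$. By Corollary \ref{cor:Action}, $G$ acts on $V_\Q$ for every $V\in\langle M(w_i)\rangle_p$, and all morphisms between such Hodge lattices commute with $G$.

\begin{defn}
A Hodge lattice $B$ is \emph{of K3 type} if $\UU$ acts on $B_\C$ with weights in $\{-1,0,1\}$, the weights $\pm1$ having multiplicity one.
\end{defn}

\begin{lemma}\label{lemma:Standard}
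If $B\in\langle M(w_i)\rangle_p$ is of K3 type, then the representation $B_\Q$ of $G$ is the sum of $T_\Q$ and a trivial representation.
\end{lemma}
\begin{proof}
It suffices to check this over $\C$. Let $k\geq14$ be the rank of $T$. On a nontrivial irreducible representation of $\SO_k$ with highest weight $(\mu_1,\mu_2,\dots)$, the largest weight of $\UU$ is $\mu_1\geq1$. Its eigenspace is the irreducible representation of $\SO_{k-2}$ with highest weight $(\mu_2,\dots)$. So $B_\C$ has exactly one nontrivial constituent, of highest weight $(1,0,\dots,0)$.
\end{proof}

For such a $B$ there is thus a $G$-equivariant surjection $\pi\colon B_\Q\to T_\Q$, unique up to a scalar. We call the $\Zl$-lattice $P:=\pi(B)$ the \emph{transcendental quotient} of $B$.

Call $y\in T$ \emph{good} if there are $y',z,z'\in T$ such that $(y,y')$ and $(z,z')$ are standard bases of two orthogonal hyperbolic planes. We then let $W$ be the orthogonal complement of $y$ and $y'$ in $T$. The vectors $y'$, $z$ and $z'$ are good as well. So is $E(y,t)y'=y'+t-\frac12(t,t)y$ for every $t\in W$. Hence good vectors generate $T$.

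The following lemma is the key step.

\begin{lemma}\label{lemma:Key}
Let $B\in\langle M(w_i)\rangle_p$ be of K3 type, with transcendental quotient $P$. Let $y$ be good.
\begin{enumerate}
\item[(i)] If $t\in T\cap y^\perp$, then $E(y,t)$ preserves $P$.
\item[(ii)] If $t\in P_A\cap y^\perp$ and $x\in P$, then $(x,y)\,t\in P+\Q y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a finite sum $V$ of tensor products of the $\HH(M(w_i))$, and morphisms $\varphi\colon B\to V$ and $\psi\colon V\to B$ with $\psi\varphi=\id$.

(i) The transvection $E(y,t)$ lies in $G(\Q)$ and in every $\Gamma_{w_i}$. So it preserves $V$, and it commutes with $\varphi$, $\psi$ and $\pi$.

(ii) By \eqref{eq:Projection}, for each $i$ there is $n_i\in N_\Q$ such that $t+n_i$ lies in $\Lambda$ and is orthogonal to $w_i$. Then $n_i$ is orthogonal to $y$ and to $w_i$, and
\[E(y,t+n_i)=E(y,t)\exp(y\wedge n_i)\in\Gamma_{w_i}.\]
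Let this element act through $\rho_{w_i}$ on each tensor factor $\HH(M(w_i))$ occurring in $V$. We obtain an automorphism $g$ of the $\Zl$-module $V$, which in general is not a morphism of Hodge lattices. On $V_\Q$ it factors as
\[g=E(y,t)\circ\exp(\Theta).\]
Here $E(y,t)$ acts as an element of $G(\Q)$, and $\Theta$ is the nilpotent operator obtained from the $d\rho_{w_i}(y\wedge n_i)$ by the Leibniz rule.

Consider the cocharacter of $G$ with weight $1$ on $y$, weight $-1$ on $y'$ and weight $0$ on $W$. Each $y\wedge n_i$ has weight $1$ for it and commutes with $\SO(W_\Q)$. The same is then true of $\Theta$. So for $k\geq1$, the map
\[\theta_k:=\pi\psi\,\Theta^k\varphi\colon B_\Q\to T_\Q\]
raises weights by $k$ and commutes with $\SO(W_\Q)$.

We claim that $\theta_k$ takes values in $\Q y$. By Lemma \ref{lemma:Standard}, the weights of $B_\Q$ are $-1$, $0$ and $1$, and the part of weight $-1$ is a line fixed by $\SO(W_\Q)$. The weights of $T_\Q/\Q y$ are $-1$ and $0$. Hence the only component of $\theta_k$ that could survive modulo $\Q y$ maps this line to $W_\Q$. It vanishes, because $\SO(W_\Q)$ fixes no nonzero vector of $W_\Q$. This proves the claim.

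Now let $b\in B$ and $x=\pi(b)$. By the claim, $\pi\psi\exp(\Theta)\varphi(b)=x+cy$ for some $c\in\Q$. Since $E(y,t)$ commutes with $\pi$ and $\psi$, formula \eqref{eq:Eichler} gives
\[\pi\psi g\varphi(b)=E(y,t)(x+cy)\equiv x+(x,y)\,t\pmod{\Q y}.\]
The left-hand side lies in $P$, because $g$ preserves $V$. As $x\in P$, assertion (ii) follows.
\end{proof}

\begin{prop}\label{prop:Rigidity}
Let $B\in\langle M(w_i)\rangle_p$ be of K3 type. Scale $\pi$ so that the transcendental quotient satisfies $(P,T)=\Zl$. Then
\[P_A\otimes\Zl\subset P\subset T^\vee\otimes\Zl.\]
\end{prop}
\begin{proof}
The second inclusion holds by the normalization. Since good vectors generate $T$, there are a good $y$ and an $x\in P$ with $(x,y)=1$. By Lemma \ref{lemma:Key}(i), $P$ contains
\[x_1:=E(y,z)x-x=z-(x,z)y\qquad\text{and}\qquad E(y,z')x_1-x_1=-y.\]
So $y$ and $z$ lie in $P$.

Let $t\in P_A\cap y^\perp$. By Lemma \ref{lemma:Key}(ii), $t+cy\in P$ for some $c\in\Q$. Pairing with $y'$ shows that $c\in\Zl$, so $t\in P$. We have proved that $P_A\cap y^\perp\subset P$.

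The same argument applies with $z$ in place of $x$ and the good vector $z'$ in place of $y$. It gives $P_A\cap z'^\perp\subset P$, and in particular $y'\in P$. Finally, $P_A=(P_A\cap y^\perp)+\Z y'$.
\end{proof}

\section{Non-fine moduli spaces}\label{sec:Nonfine}
Throughout this section, $S$ is a Hodge general K3 surface.

\subsection{The obstruction}

\begin{thm}\label{thm:Subgroup}
Let $v$ and $w_i$ be Mukai vectors, and let $A\subset N^\vee/N$ be generated by the $\delta(w_i)$. Suppose that $\HH(M(v))\in\langle M(w_i)\rangle_p$; this holds if $M(v)$ is motivated modulo $p$ by the $M(w_i)$. Then the $p$-primary component of $\delta(v)$ lies in $A$.

In particular, if $M(v)$ is integrally motivated by the $M(w_i)$, then $\delta(v)\in A$.
\end{thm}
\begin{proof}
Motivation modulo $p$ implies the hypothesis by Lemma \ref{lemma:Realization}. The summand $B=H^2(M(v),\Zl)$ of $\HH(M(v))$ is of K3 type. Using \eqref{eq:H2}, we take for $\pi$ the projection $x\mapsto x_T$. By \eqref{eq:Projection}, the transcendental quotient is $P=P_{\langle\delta(v)\rangle}\otimes\Zl$. It contains $T$, and hence a hyperbolic plane, so $(P,T)=\Zl$. Proposition \ref{prop:Rigidity} gives
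\[P_A\otimes\Zl\subset P_{\langle\delta(v)\rangle}\otimes\Zl.\]
Taking annihilators in the $p$-primary part of $N^\vee/N$ yields the assertion.
\end{proof}

For Hilbert schemes, and for any family of fine moduli spaces, $A=0$. Since $\delta(v)$ has order $\dv(v)$, this proves the implication (a)$\Rightarrow$(b) of Theorem \ref{thm:Main}, and disproves Conjecture \ref{conj:Fu}.

\begin{rmk}[Examples]\label{rmk:Examples}
Let $\NS(S)=\Z h$ with $h^2=2d$. Then $\dv(r,h,s)=\gcd(r,2d,s)$. For any prime $p$ dividing $2d$ and any $k\geq0$, the moduli space $M(p,h,-pk)$ is therefore not motivated modulo $p$ by the Hilbert schemes of $S$. The prime $p=2$, which is the relevant one for real geometry, occurs in every degree.

A two-dimensional example comes from a very general intersection $S$ of three quadrics in $\mathbb{P}^5$. Here $M(2,h,2)$ is the double plane branched along the discriminant sextic of the net \cite{Muk84}. It has the same rational motive as $S$ \cite{Huy}, but it is not motivated modulo $2$ by the $S^{[n]}$. The quadrics can be chosen real, since by Baire's theorem the real points of the parameter space are not covered by countably many proper complex analytic subsets. So the conjecture also fails over $\R$.
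\end{rmk}

\subsection{Fourier--Mukai partners}

\begin{thm}\label{thm:Torelli}
For a projective K3 surface $S'$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $S'$ is derived equivalent to $S$.
\item[(ii)] $S'$ is integrally motivated by the fine moduli spaces on $S$.
\item[(iii)] $S'$ is motivated modulo every prime by the fine moduli spaces on $S$.
\end{enumerate}
\end{thm}
\begin{proof}
By Mukai \cite{Muk87} and Orlov \cite{Orl}, condition (i) is equivalent to $S'$ being a fine moduli space on $S$. It is also equivalent to the existence of a Hodge isometry between $T$ and the transcendental lattice $T'$ of $S'$. Hence (i)$\Rightarrow$(ii)$\Rightarrow$(iii).

Assume (iii). Lemmas \ref{lemma:Realization} and \ref{lemma:Standard} give a surjective morphism of Hodge structures $\pi\colon H^2(S',\Q)\to T_\Q$ with kernel $\NS(S')_\Q$. It identifies $T'^\vee$ with a lattice $P\subset T_\Q$. Scale $\pi$ so that $(P,T)=\Z$. Proposition \ref{prop:Rigidity}, applied with $A=0$ at every prime, gives $P=T^\vee$. Dually, $T\cong T'$ as integral Hodge structures.

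The two intersection forms then differ by a positive rational factor, since $T_\Q$ has only scalar Hodge endomorphisms. The surface $S'$ has the same Picard number as $S$, so $T'$ also contains a hyperbolic plane. The values of each bilinear form therefore generate $\Z$, and the factor is $1$.
\end{proof}

\subsection{The Grothendieck ring}
Let $\mathbb{L}$ be the class of the affine line in $K_0(\mathrm{Var}_\C)$. G\"ottsche \cite{Got} expressed $[S^{[n]}]$ as a polynomial in $\mathbb{L}$ and the $[\Sym^kS]$. There is no such formula for a non-fine moduli space. We use the integral Hodge realization of the Grothendieck ring, in the manner of Efimov \cite{Efi}.

\begin{cor}\label{cor:K0}
If $M(v)$ is not fine, then its class in $K_0(\mathrm{Var}_\C)[\mathbb{L}^{-1}]$ does not lie in the subring generated by $\mathbb{L}^{\pm1}$ and the $[\Sym^kS]$.
\end{cor}
\begin{proof}
By G\"ottsche's formula and induction, this subring is also generated by $\mathbb{L}^{\pm1}$ and the $[S^{[n]}]$. Fix $p$ dividing $\dv(v)$. By Bittner's presentation \cite{Bit} and the blow-up formula, $X\mapsto\HH(X)$ induces an additive map from $K_0(\mathrm{Var}_\C)$ to the split Grothendieck group of Hodge lattices. This map is invariant under multiplication by $\mathbb{L}$. If $[M(v)]$ were in the subring, we would obtain an isomorphism
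\[\HH(M(v))\oplus V\oplus C\cong V'\oplus C,\]
where $C$ is a Hodge lattice and $V,V'$ are sums of tensor products of the $\HH(S^{[n]})$.

Tensor all morphism groups with $\Z_p$ and pass to the idempotent completion. Endomorphism rings become finite $\Z_p$-algebras, so the Krull--Schmidt theorem applies and $C$ cancels. Thus the identity of $\HH(M(v))$ factors through $V'$ in the completed category. Replacing the two maps by morphisms of Hodge lattices congruent to them modulo $p$ leaves their composition invertible. So $\HH(M(v))$ is a summand of $V'$, contrary to Theorem \ref{thm:Subgroup}.
\end{proof}

\section{Primes not dividing the obstruction}\label{sec:Good}
We now prove (b)$\Rightarrow$(a) in Theorem \ref{thm:Main}. No generality assumption is needed. The argument is an integral version of the diagonal method of \cite{ES,Mar02,Bulles}.

\begin{prop}
Let $S$ be a projective K3 surface and $v$ a Mukai vector. If $p$ does not divide $\dv(v)$, then $\HH(M(v))$ is a summand of a finite sum of Hodge lattices $\HH(S^{[n]})$.
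\end{prop}
\begin{proof}
Put $M=M(v)$ and $r=\dv(v)$, and choose $w\in N$ with $(v,w)=r$. Suppose first that $(v,v)=0$. Then $v$ and $w$ span a unimodular sublattice of $\Lambda\otimes\Zl=\HH(S)$. By \eqref{eq:H2}, its orthogonal complement is $H^2(M,\Zl)$. So $\HH(M)\cong\HH(S)$.

Suppose now that $(v,v)>0$. We first normalize the universal class. Since $r$ is invertible in $\Zl$, the binomial series defines $\det(e_w)^{1/r}$ in $K_{\mathrm{top}}(M)\otimes\Zl$. Put $e'_x=e_x\otimes\det(e_w)^{1/r}$. The Chern classes of $e'_x$ lie in $H^*(M,\Zl)$. As $e_w$ has rank $-r$, we have $u_1(w)=c_1(e_w)-r\eta$, and hence
\[\ch(e'_x)=u(x)\exp\bigl(u_1(w)/r\bigr).\]
The class $u_1(w)$ is $\UU$-invariant, so $x\mapsto\ch(e'_x)$ commutes with $\UU$. We obtain a $\UU$-equivariant ring homomorphism
\[\psi\colon\FF(\Lambda)\otimes\Zl\to\HH(M),\qquad \mathfrak p_i(x)\mapsto i!\,\ch_i(e'_x),\qquad c_j(x)\mapsto c_j(e'_x).\]

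Define $\xi'$ by formula \eqref{eq:Ext} with $e'$ in place of $e$. Then $\ch(\xi')=\ch(\xi)\exp(\lambda)$ for some $\lambda\in H^2(M\times M,\Q)$. Since $\xi$ has rank $m-2$, we have $c_m(\xi')=c_m(\xi)-\lambda\,c_{m-1}(\xi)$. By Theorem \ref{thm:Markman}(ii), this is the class of the diagonal.

Chern classes of sums, duals and tensor products of K-classes of given ranks are universal integral polynomials in the Chern classes of the terms. The polynomial computing $c_m(\xi')$ is thus an element
\[\kappa=\sum_l\kappa'_l\otimes\kappa''_l\in\FF(\Lambda)\otimes\FF(\Lambda),\]
and $(\psi\otimes\psi)(\kappa)$ is the class of the diagonal. Rationally, $\kappa$ is a polynomial in the expressions
\[\sum_{a,b}(x^a,x^b)\,\mathfrak p_i(x_a)\otimes\mathfrak p_j(x_b)\qquad(i,j\geq0),\]
where $\mathfrak p_0(x):=-(x,v)$. As $\UU$ preserves the Mukai pairing and $v$, it fixes $\kappa$. Therefore
\[\varphi\colon\HH(M)\to\bigoplus_{j\leq m}\FF_j(\Lambda)\otimes\Zl,\qquad b\mapsto\sum_l\Bigl(\int_Mb\cdot\psi(\kappa'_l)\Bigr)\kappa''_l\]
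is a morphism of Hodge lattices, and $\psi\varphi=\id$.

Finally, $\FF(\Lambda)=\FF(H^2(S,\Z))\otimes\FF(H^0\oplus H^4)$, and $\UU$ acts trivially on the second factor. So the target of $\varphi$ is a finite sum of Hodge lattices $\FF_j(H^2(S,\Z))\otimes\Zl$. By Theorem \ref{thm:LQW}, each of them is a summand of $\HH(S^{[m]})$.
\end{proof}

\section{Punctual Hilbert schemes of surfaces}\label{sec:Hilb}
Kharlamov and R\u{a}sdeaconu \cite{KR} found maximal real surfaces with non-maximal Hilbert square. Such a Hilbert square is not motivated by the surface over $\R$. Billi, Fu, Grossi and Kharlamov \cite{BFGK} traced the loss of maximality to the action of the involution on the class $c_2(\alpha)$ of \S\ref{subsec:Fock}. Replacing the involution by a $p$-adic point of the Hodge group gives a statement over $\C$, at all primes.

\begin{thm}\label{thm:Level}
Let $S$ be a smooth projective surface with $b_1(S)=0$ and $p_g(S)>0$. Let $q\geq3$ be a power of $p$, and let $n\geq q$. Then $S^{[n]}$ is not motivated modulo $p$ by $S,S^{[2]},\dots,S^{[q-1]}$. If $S$ is a Hodge general K3 surface, the same holds for $q=2$.
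\end{thm}
\begin{proof}
Let $L=H^2(S,\Z)/\text{torsion}$, and let $G$ be its Hodge group. We first find $g\in G(\Q_p)$ of the form $g=1+qY$, where $Y\in\End(L\otimes\Z_p)$ is nonzero modulo $p$. Since $p_g>0$, the Lie algebra of $G$ is nonzero, so it contains some $D\in\End(L)$ not divisible by $p$. For $q\geq3$, the series $g=\exp(qD)$ converges $p$-adically and is congruent to $1+qD$ modulo $pq$. For $q=2$ and a Hodge general K3 surface, take $g=E(y,2z)=1+2\,y\wedge z$, in the notation of Section \ref{sec:Summands}.

The element $g$ acts on the ring $\FF(L)\otimes\Z_p$. For $\alpha\in L$ we have
\[g\cdot c(\alpha)=c(\alpha)\,c(Y\alpha)^q\equiv c(\alpha)\bigl(1+c_1(Y\alpha)^qs^q+c_2(Y\alpha)^qs^{2q}+\cdots\bigr)\pmod p.\]
So modulo $p$, the element $g$ fixes $c_j(\alpha)$ for $j<q$, and sends $c_q(\alpha)$ to $c_q(\alpha)+c_1(Y\alpha)^q$. The last term is nonzero for a suitable $\alpha$, because $\FF(L)/p$ is a polynomial ring. By Theorem \ref{thm:LQW}, $g$ acts trivially on $\HH(S^{[k]})/p$ if and only if $k<q$.

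Morphisms of Hodge lattices commute with $G$, and hence with $g$. It follows that $g$ acts trivially on $V/p$ for every $V\in\langle S^{[k]};\,k<q\rangle_p$. So $\HH(S^{[n]})$ does not belong to this class, and Lemma \ref{lemma:Realization} concludes the proof.
\end{proof}

\end{document}
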